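\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{A short proof of the quadratic bound\\for uncompletable words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chandelkar and Chadha proved that a finite incomplete uniquely decipherable
code with words of length at most $k$ has an uncompletable word of length at
most $4k^2-3k$. We give a short self-contained proof that lowers the bound to
$3k^2-k-1$. Kraft's inequality, for a distribution concentrated near one
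letter, shows that appending $2k-1$ letters to a padded word can reduce its
number of parsings. After at most $k$ such steps no parsing remains. The proof
uses no automata, matrices, or averaging over cyclic shifts. The corresponding
bound for matrix mortality improves in the same way.
\end{abstract}

\section{Introduction}
A word is \emph{uncompletable} for a code $C$ if no product of codewords
contains it as a factor. Take $C=\{aa,ab,bb\}$. The word $ba$ is a factor of
$ab\cdot aa$. The word $baaba$ is uncompletable, because its two copies of
$ba$ start at positions of opposite parity, so one of them would have to be a
codeword.

Chandelkar and Chadha~\cite[Theorem 1.1]{cc} showed that if the codewords
have length at most $k$ and some word is uncompletable, then some word of
length at most $4k^2-3k$ is uncompletable. We prove this by a simpler
argument, which also gives a smaller bound.

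Throughout, $\Sigma$ is a finite alphabet with $d$ letters. For a set $C$ of
nonempty words, $C^*$ is the set of products of words of $C$, including the
empty product. We call $C$ a \emph{code} if each word of $C^*$ has only one
such factorization, and \emph{incomplete} if it has an uncompletable word.
In the latter case $U(C)$ denotes the least length of an uncompletable word.

\begin{theorem}\label{thm:main}
If $C$ is a finite nonempty incomplete code whose words have length at most
$k$, then
\[
U(C)\le 3k^2-k-1=(4k^2-3k)-(k-1)^2.
\]
\end{theorem}

The reduction in~\cite[Section 4]{cc} carries the improvement over to
matrices. Let $(M_b)_{b\in\Sigma}$ be nonnegative integer $n\times n$
matrices, with $n\ge1$. Their \emph{graph} has $M_b(i,j)$ edges labelled $b$
from $i$ to $j$. A \emph{cycle hub} of a strongly connected component is a
vertex of the component that lies on all of its cycles.

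\begin{corollary}\label{cor:mortality}
Suppose that $(M_b)_{b\in\Sigma}$ has joint spectral radius at most one and
that each strongly connected component of its graph has a cycle hub. If the
family has a zero product, then it has one with at most $3n^2-n-1$ factors.
\end{corollary}

To prove the theorem, we fix a letter $a$ and count the ways to parse the
infinite word $uaaa\cdots$ into codewords. We lengthen $u$ until this count
is zero. Suppose no short extension of $u$ lowers the count. Deleting one
codeword from each parsing and applying Kraft's inequality then gives a
strict inequality between two nonnegative sums. Give each letter other than
$a$ a small probability $\delta$. For some $q$, the smaller sum is at least of
order $\delta^q$, while the larger is $O(\delta^{q+1})$. This is impossible.

\paragraph{Related work.}
Restivo conjectured the bound $2k^2$ for all finite incomplete sets of words
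(see~\cite{fps}). Mika and Szyku\l{}a~\cite{ms} showed that exponential length
can be necessary in that generality. For codes, N\'eraud and Selmi~\cite{ns}
gave a bound involving the deciphering delay, and Kiefer and Mascle~\cite{km}
gave one involving the total length of the codewords. The only earlier proof
we know of a polynomial bound in $k$ alone for all finite codes is that
of~\cite{cc}.

That proof compresses the path matrices of the flower automaton to the cycle
of a codeword $a^r$. It shows that the compressed matrices form a finite
semigroup, and bounds their mass by $r$ using an averaging identity for cyclic
shifts. It then finds a short word of mass below $r$, and averages again to
combine shifted copies of that word into a zero product.
Chadha~\cite{chadha} also uses compression and cyclic averaging to bound reset
words of prefix codes.

We keep from~\cite{cc} the case distinction on $a^r$, the padding by
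$a^{k-1}$, the descent on an integer count, and the pairing of codeword
deletion~\cite[Lemma 2.7]{cc} with the Kraft sum. The new step is
Proposition~\ref{prop:step}, which applies deletion directly to the word under
construction, with biased weights. It makes the compression, the semigroup,
the averaging identity, the mass bound, and the separate deficient word
unnecessary. The saving $(k-1)^2$ is the length that~\cite{cc} spends on
cyclic shifts.

The other ingredients are classical. Lemma~\ref{lem:kraft} is the strict form
of the Kraft--McMillan inequality due to Sch\"utzenberger
(see~\cite[Theorems 2.4.5 and 2.5.16]{bpr}), and we include its usual proof.
Our parsing count, like the mass in~\cite{cc}, is related to the count of
pairs $(i,j)$ modulo $r$ with $a^iwa^j\in C^*$, which goes back to Perrin and
Sch\"utzenberger (see~\cite[Proposition 12.2.4]{bpr}). Letting the probability
of $a$ tend to one is also a familiar device. To first order it gives the known
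fact that a code containing $a^r$ has at most $r$ words of the form $a^iba^j$
for a given letter $b\ne a$ (see~\cite[Section 2]{df} for this fact).

Section~\ref{sec:codes} contains the whole proof of Theorem~\ref{thm:main},
and Section~\ref{sec:matrices} deduces Corollary~\ref{cor:mortality}. Neither
assumes a result from the literature. We do not revisit the algorithm, the
lower bound $k^2+k-1$, or the formalization in~\cite{cc}.

\section{The bound for codes}\label{sec:codes}
Let $C$ be as in Theorem~\ref{thm:main}, and put $N=2k-1$. We prove Kraft's
inequality and two facts about parsings, and then combine them to lower the
number of parsings.

\subsection{Kraft's inequality}
Let $p$ be a probability distribution on $\Sigma$ that is positive on every
letter. Extend it to words by $p(b_1\cdots b_t)=p(b_1)\cdots p(b_t)$. The
words of any given length then have total weight one.

\begin{lemma}[Strict Kraft inequality]\label{lem:kraft}
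For every such $p$, the sum $\kappa=\sum_{c\in C}p(c)$ is less than one.
\end{lemma}
\begin{proof}
Let $w$ be uncompletable. If $y\in C^*$ has length $t$, then none of its first
$\lfloor t/|w|\rfloor$ disjoint blocks of length $|w|$ equals $w$. Since
factorizations are unique,
\[
\sum_{j\ge0}\kappa^j=\sum_{y\in C^*}p(y)
\le\sum_{t\ge0}\bigl(1-p(w)\bigr)^{\lfloor t/|w|\rfloor}<\infty.\qedhere
\]
\end{proof}

\subsection{Words and their parsings}
Fix a letter $a$. Any factor of length $2k-1$ of a product of codewords
contains a whole codeword. So if no codeword is a power of $a$, then
$U(C)\le2k-1\le3k^2-k-1$. From now on assume that $a^r\in C$. No other power
$a^s$ is a codeword, since $a^ra^s=a^sa^r$.

A \emph{parsing} of a finite word $w$ is a factorization of the infinite word
\[
waaa\cdots=x\,c_1c_2c_3\cdots,\qquad 0\le|x|<k,\quad c_i\in C.
\]
\emph{Position} $i\ge0$ is the point after the first $i$ letters. The
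\emph{cuts} of the parsing are the positions at which the $c_i$ begin. Any $k$
consecutive positions include a cut.

Let $m(w)$ be the number of parsings of $w$. It is finite, because every $c_i$
beginning at or after position $|w|$ equals $a^r$. The definition gives
\begin{equation}\label{eq:basic}
m(wa)=m(w),\qquad m(a^j)=k\quad(j\ge0).
\end{equation}
Appending other letters can move the count either way. For $C=\{aa,ab,bb\}$
and $k=2$, we have $m(ab)=1$, $m(abaab)=0$, and $m(abaabb)=1$.

\begin{lemma}[Insertion and deletion]\label{lem:edit}
Let $u$ end in $a^{k-1}$. For every word $y$,
\begin{equation}\label{eq:insert}
m(uy)\le m(ua^ry).
\end{equation}
For every $p$,
\begin{equation}\label{eq:delete}
\sum_{|z|=N}p(z)\,m(uz)\le\sum_{c\in C}\ \sum_{|y|=N-|c|}p(c)p(y)\,m(uy).
\end{equation}
\end{lemma}
\begin{proof}
In a parsing of $uy$, the first cut at or after position $|u|-k+1$ is at most
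$|u|$. Inserting the codeword $a^r$ there gives a parsing of $ua^ry$.

In a parsing of $uz$ with $|z|=N$, the first cut at or after position $|u|$ is
at most $|u|+k-1$. The codeword $c$ beginning there therefore lies inside $z$.
Deleting it gives a parsing of a word $uy$ with $|y|=N-|c|$ and
$p(z)=p(c)p(y)$.

In both operations the chosen position remains a cut and the earlier cuts do
not change. The position can thus be read from the new parsing, and the
operation can be undone once the codeword is known. So the first map is
injective, and so is the second for each fixed $c$. This proves both
inequalities.
\end{proof}

\subsection{A short extension with fewer parsings}

\begin{proposition}\label{prop:step}
If $u$ ends in $a^{k-1}$ and $m(u)>0$, then $m(uz)<m(u)$ for some word $z$ of
length $N$.
\end{proposition}
\begin{proof}
Suppose not, and call $e(y)=m(uy)-m(u)$ the \emph{excess} of $y$.
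By~\eqref{eq:basic} we have $e(ya)=e(y)$, so $e(y)$ is a nonnegative integer
whenever $|y|\le N$.

Write each count in~\eqref{eq:delete} as $m(u)$ plus an excess. The constant
part contributes $m(u)$ on the left and $\kappa\,m(u)$ on the right, and the
latter is strictly smaller by Lemma~\ref{lem:kraft}. The excess terms with
$z=ya^r$ on the left equal those with $c=a^r$ on the right. Cancelling them
gives, for every $p$,
\begin{equation}\label{eq:excess}
\sum_{\substack{|z|=N\\ z\notin\Sigma^*a^r}}p(z)\,e(z)
<\sum_{c\in C\setminus\{a^r\}}\ \sum_{|y|=N-|c|}p(c)p(y)\,e(y).
\end{equation}
In particular, some word of length at most $N$ has positive excess.

Call the letters other than $a$ \emph{rare}. Among the words of length at most
$N$ with positive excess, choose $z$ with the fewest occurrences of rare
letters, say $q$. Then $q\ge1$, since powers of $a$ have excess zero. After
appending $a$'s we may assume $|z|=N$. If $z=ya^r$, replace it by $a^ry$, which
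also has positive excess by~\eqref{eq:insert}. Each replacement moves the rare
letters to the right, so eventually $z$ does not end in $a^r$.

Now give each rare letter probability $\delta$, where $0<\delta<1/d$. The left
side of~\eqref{eq:excess} is at least
\[
p(z)=\delta^q\bigl(1-(d-1)\delta\bigr)^{N-q}.
\]
In each nonzero term on the right, $y$ has at least $q$ rare letters and $c$
has at least one. The excesses do not depend on $\delta$, so the right side is
$O(\delta^{q+1})$. For small $\delta$ this contradicts~\eqref{eq:excess}.
\end{proof}

\subsection{Iteration and the length bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $u=a^{k-1}$, for which $m(u)=k$. While $m(u)>0$, take $z$ from
Proposition~\ref{prop:step} and replace $u$ by $uza^{k-1}$. Each step adds
$3k-2$ letters and, by~\eqref{eq:basic}, lowers $m(u)$. After at most $k$ steps
we have a word $w$ ending in $a^{k-1}$ with
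\[
m(w)=0,\qquad |w|\le(k-1)+k(3k-2)=3k^2-k-1.
\]
Suppose $w$ occurs in a product of codewords. Splitting this occurrence at its
codeword boundaries gives $w=xc_1\cdots c_sx'$, with $s\ge0$, $c_i\in C$, and
$|x|,|x'|<k$. Then $x'$ consists of $a$'s, so $xc_1\cdots c_s\,a^ra^r\cdots$ is
a parsing of $w$. This contradicts $m(w)=0$, and hence $w$ is uncompletable.
\end{proof}

Unique factorization was used only for Lemma~\ref{lem:kraft} and for the
uniqueness of $a^r$. The second follows from the first, since two powers of $a$
would give $\kappa>1$ for small $\delta$. The bound therefore holds for every
finite set of nonempty words of length at most $k$, code or not, such that
$\kappa<1$ for some choice of $a$ and all sufficiently small $\delta>0$.

\section{Matrix mortality}\label{sec:matrices}
The following reduction is that of~\cite[Section 4]{cc}, with
Theorem~\ref{thm:main} as its input.

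\begin{proof}[Proof of Corollary~\ref{cor:mortality}]
For $w=b_1\cdots b_t$, the entries of $M_w=M_{b_1}\cdots M_{b_t}$ count paths
labelled $w$. List the components as $D_1,\ldots,D_s$ so that no edge leads to
a smaller index, and put $n_i=|D_i|$. We first find a word $w_i$ of length at
most $3n_i^2-n_i-1$ that labels no path inside $D_i$.

If $D_i$ has no cycle, it is a single vertex and any letter will do. Otherwise
let $o$ be a hub, and let $X$ be the set of labels of the nonempty closed paths
at $o$ that visit $o$ only at their ends. These paths repeat no internal
vertex, so their lengths are at most $n_i$. Two factorizations of a word $y$
over $X$ would give $M_y(o,o)\ge2$, hence $M_{y^t}(o,o)\ge2^t$ for all $t$,
which the spectral assumption excludes. Thus $X$ is a finite nonempty code. By
strong connectivity, the factors of words of $X^*$ are exactly the labels of
paths inside $D_i$. The zero product shows that $X$ is incomplete, and
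Theorem~\ref{thm:main} supplies $w_i$.

By induction on $i$, a path labelled $w_1\cdots w_i$ ends in a component of
index greater than $i$. Indeed, its segment labelled $w_i$ starts at index at
least $i$ and cannot lie inside $D_i$. So no path is labelled $w_1\cdots w_s$,
and this word gives a zero product of length at most
\[
\sum_{i=1}^s(3n_i^2-n_i-1)\le3n^2-n-1.\qedhere
\]
\end{proof}

\end{document}
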